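\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Setl}{\mathrm{Set}^m_{\geqslant\lambda}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{npar}[theorem]{\unskip}

\begin{document}

\title{A short proof that large sets are not axiomatizable in $L_{\infty,\kappa}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa<\lambda$ be infinite cardinals with $\kappa$ regular. S.~Henry proved that the sets of size at least $\lambda$, with injections as morphisms, form a category equivalent neither to the $\kappa$-points of a $\kappa$-topos nor to the models of an $L_{\infty,\kappa}$-theory. We give an elementary proof of both statements.

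Given such an equivalence, we intersect the models attached to two large subsets having only $\kappa$ elements in common. One explicit involution shows that the intersection passes the Tarski--Vaught test. It is therefore a model, and it cannot be attached to any large set. The argument uses no topos theory, and it also covers vector spaces and algebraically closed fields.
\end{abstract}

\section{Introduction}

To show that a category is not a category of models, one has to rule out every signature and every choice of underlying sets at once. A test case was proposed by J.~Rosick\'y (see \cite[Section 5]{BR} and the introduction of \cite{Henry}):

\bigskip

\emph{Is there a topos whose category of points is equivalent to the category of uncountable sets and injections?}

\bigskip

S.~Henry showed in \cite{Henry} that there is none, and this paper gives a simpler proof of his result in its full generality.

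Throughout, $\kappa$ is an infinite regular cardinal, $\lambda>\kappa$ is any cardinal, and ``$\kappa$-small'' means of cardinality less than $\kappa$. We write $\Setl$ for the category of sets of size at least $\lambda$ and injections. A \emph{$\kappa$-topos} is a reflective subcategory of a presheaf category whose reflector preserves $\kappa$-small limits. Its \emph{$\kappa$-points} are the functors to $\Set$ preserving colimits and $\kappa$-small limits, and their morphisms are the natural transformations. For $\kappa=\omega$ these are Grothendieck toposes and their points.

\begin{theorem}[Henry]\label{th:points}
There is no $\kappa$-topos $\Tcal$ whose category $\Pt_\kappa(\Tcal)$ of $\kappa$-points is equivalent to $\Setl$.
\end{theorem}

\begin{theorem}[Henry]\label{th:models}
There is no $L_{\infty,\kappa}$-theory whose category of models and elementary embeddings is equivalent to $\Setl$.
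\end{theorem}

The proof in \cite{Henry} starts from a left adjoint to $\Pt_\kappa$, the Scott topos, constructed jointly with I.~Di~Liberti. The Scott topos of $\Setl$ is identified with an atomic topos independent of $\lambda$, by means of a theory of supports, a lemma on intersections of supports and the comparison lemma for sites. Theorem~\ref{th:models} is then deduced from Theorem~\ref{th:points} through Morleyisation and C.~Esp\'indola's classifying toposes \cite{Esp}. Di~Liberti has since put this method in a general framework \cite{DL}, and M.~Lieberman, J.~Rosick\'y and S.~Vasey have applied supports to Hilbert spaces \cite{LRV}. I know of no earlier proof of the two theorems by a different route.

We use none of these tools. Instead we exhibit a point, or a model, that the supposed equivalence misses. The construction is in Section~\ref{sec:q}. Sections~\ref{sec:points} and~\ref{sec:models} derive the two theorems from it, independently of each other. We do not recover Henry's computation of the Scott topos.

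Several ingredients are borrowed. From \cite[Section 4]{Henry} comes the device of writing a set as a directed union of subsets $L\cup K$, with $L$ fixed and large and $K$ small. Two large subsets with a small intersection already give the final contradiction in \cite[Section 2]{Henry}. Changing a map on one of two subsets at a time is the idea behind Henry's lemma on supports, which recalls V.~Trnkov\'a's work on set functors and intersections \cite{Trn}. The recognition of elementary substructures by automorphisms is due to A.~Tarski and R.~Vaught \cite{TV}. Our contribution is the observation that their test applies directly to the intersection of two images, so that supports are never needed.

The analogous results for vector spaces and fields, which are outlined in \cite[Section 5]{Henry}, are proved in Section~\ref{sec:gen}.

\section{The Tarski--Vaught test for points}\label{sec:points}

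\begin{npar}
Let $\Tcal$ be a category. An \emph{element} of a functor $p:\Tcal\to\Set$ is an object $U$ together with some $x\in p(U)$, and is denoted simply by $x$. Natural transformations act on elements, and we identify a subfunctor with its collection of elements. Images, intersections and colimits of functors are taken objectwise.
\end{npar}

\begin{definition}
Let $q\subset p$ be a subfunctor and $S$ a set of elements of $p$. An automorphism $h$ of $p$ \emph{retracts $S$ into $q$} if $h(S)\subset q$ and $hx=x$ for all $x\in S\cap q$.
\end{definition}

\begin{lemma}\label{lem:points}
Let $q$ be a subfunctor of a $\kappa$-point $p$. If every $\kappa$-small set of elements of $p$ is retracted into $q$ by some automorphism, then $q$ is a $\kappa$-point.
\end{lemma}

\begin{proof}
Let $U=\lim U_i$ be a $\kappa$-small limit. A compatible family $x_i\in q(U_i)$ is the family of projections of a unique $x\in p(U)$, and we must show that $x\in q(U)$. Let $h$ retract $x$ and the $x_i$ into $q$. The projections of $hx$ are the $hx_i=x_i$, so $x=hx\in q(U)$.

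Now let $U=\colim U_i$. Any $y\in q(U)$ is the image of some $x\in p(U_i)$. If $h$ retracts $\{x,y\}$ into $q$, then $y$ is also the image of $hx\in q(U_i)$. If $x\in q(U_i)$ and $x'\in q(U_{i'})$ have the same image in $q(U)$, they are joined by a finite zigzag of elements of the diagram $p(U_\bullet)$. Retracting these elements into $q$ gives a zigzag in $q(U_\bullet)$ with the same ends. So $\colim q(U_i)\to q(U)$ is bijective.
\end{proof}

The subfunctor to which we apply this test comes from the next proposition, proved in Section~\ref{sec:q}.

\begin{prop}\label{prop:main}
Let $\Tcal$ be any category and $F:\Setl\to\Set^{\Tcal}$ a faithful functor preserving $\kappa$-directed colimits. There are $X\in\Setl$ and a subfunctor $q\subset F(X)$ such that:
\begin{enumerate}
\item[(a)] every $\kappa$-small set of elements of $F(X)$ is retracted into $q$ by $F(\pi)$, for some automorphism $\pi$ of $X$;
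\item[(b)] there is no morphism $j:Z\to X$ of $\Setl$ such that $F(j)$ takes its values in $q$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:points}]
Suppose that $F:\Setl\to\Pt_\kappa(\Tcal)$ is an equivalence. In $\Set$, $\kappa$-directed colimits commute with colimits and with $\kappa$-small limits, so $\Pt_\kappa(\Tcal)$ is closed under $\kappa$-directed colimits in $\Set^{\Tcal}$. Hence Proposition~\ref{prop:main} applies to $F$. By (a) and Lemma~\ref{lem:points}, $q$ is a $\kappa$-point, so $q\cong F(Z)$ for some $Z$. As $F$ is full, the composite $F(Z)\cong q\subset F(X)$ is of the form $F(j)$. This contradicts (b).
\end{proof}

\section{The Tarski--Vaught test for \texorpdfstring{$L_{\infty,\kappa}$}{infinitary logic}}\label{sec:models}

\begin{npar}\label{par:unions}
Let $T$ be an $L_{\infty,\kappa}$-theory, possibly many-sorted. As usual, arities, blocks of quantifiers and the set of free variables of a formula are $\kappa$-small. We allow ``elementary'' to refer to any class $\Phi$ of formulas which contains the atomic formulas and the axioms of $T$ and is closed under subformulas. Thus $\Phi$ may be a small fragment or the whole of $L_{\infty,\kappa}$. Let $\Mod(T)$ be the category of models of $T$ and maps that preserve and reflect the formulas of $\Phi$.

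We recall why $\kappa$-directed colimits in $\Mod(T)$ are computed on underlying sets; this is the union theorem of \cite{TV}. Let $M$ be the union of a $\kappa$-directed diagram $(M_i)$ in $\Mod(T)$. Every $\kappa$-small tuple of $M$ lies in some $M_i$, so $M$ is a structure. By induction on $\varphi\in\Phi$, the structures $M_i$ and $M$ agree on $\varphi(a)$ for all $i$ and all tuples $a$ of $M_i$. Indeed, at a quantifier, a witness or counterexample in $M$ lies in some $M_{i'}$ with $i'\geqslant i$, and $M_i\to M_{i'}$ is elementary. So $M$ is a model, and a map out of $M$ is elementary exactly when its restrictions to the $M_i$ are. Hence $M$ is the colimit.
\end{npar}

We regard the underlying sets of a structure as a functor $\Tcal\to\Set$, where $\Tcal$ is the discrete category of sorts. The test of \cite{TV} then reads as follows.

\begin{lemma}\label{lem:models}
Let $q$ be a family of subsets of the sorts of a structure $M$. If every $\kappa$-small set of elements of $M$ is retracted into $q$ by an automorphism of the structure $M$, then $q$ is an $L_{\infty,\kappa}$-elementary substructure.
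\end{lemma}

\begin{proof}
Suppose that $M\models\varphi(a,b)$, where $a$ is a $\kappa$-small tuple of $q$ and $b$ a $\kappa$-small tuple of $M$. If $h$ retracts the entries of $a$ and $b$ into $q$, then $M\models\varphi(a,hb)$ and $hb$ lies in $q$. Applied to the formulas $f(x)=y$, this shows that $q$ is a substructure. It also shows that witnesses and counterexamples for formulas with parameters in $q$ can always be found in $q$. By induction on formulas, $q$ and $M$ agree on all such formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:models}]
Suppose that $F:\Setl\to\Mod(T)$ is an equivalence. By \ref{par:unions}, Proposition~\ref{prop:main} applies to its composite with the forgetful functor to $\Set^{\Tcal}$. By (a) and Lemma~\ref{lem:models}, $q$ is a model of $T$ and its inclusion in $F(X)$ is elementary. So $q\cong F(Z)$ for some $Z$, and $F(Z)\cong q\subset F(X)$ is of the form $F(j)$, contradicting (b).
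\end{proof}

\section{Constructing \texorpdfstring{$q$}{q}}\label{sec:q}

It remains to prove Proposition~\ref{prop:main}.

\begin{npar}
Let
\[ X=L_1\sqcup C\sqcup L_2,\qquad |L_1|=|L_2|=\lambda,\qquad |C|=\kappa. \]
For $Y\subset X$ of size $\lambda$, let $[Y]$ be the image of $F(Y)\to F(X)$. It is a subfunctor of $F(X)$ and increases with $Y$. We put
\[ q=[L_1\cup C]\cap[L_2\cup C]. \]
Permutations of $X$ act on $F(X)$ through $F$. We use three facts.
\begin{enumerate}
\item[(i)] A permutation $\pi$ sends $[Y]$ into $[\pi(Y)]$.
\item[(ii)] A permutation which fixes $Y$ pointwise fixes $[Y]$ pointwise.
\item[(iii)] For any $D\subset X$, each element of $[L_i\cup D]$ lies in $[L_i\cup K]$ for some $\kappa$-small $K\subset D$.
\end{enumerate}
The first two hold because $F$ is a functor. The third holds because $L_i\cup D$ is the $\kappa$-directed colimit in $\Setl$ of these sets $L_i\cup K$.
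\end{npar}

\begin{proof}[Proof of (a)]
Let $S$ be a $\kappa$-small set of elements of $F(X)$. For each $x\in S$ and $i=1,2$, apply (iii), with $D=C$ if $x\in q$ and with $D=X$ otherwise. The union $K$ of the resulting sets is $\kappa$-small, since $\kappa$ is regular, and
\[ S\subset[L_i\cup K],\qquad S\cap q\subset[L_i\cup(K\cap C)]\qquad(i=1,2). \]
As $|C\setminus K|=\kappa$, there is an injection $e:K\setminus C\to C\setminus K$. Let $\pi_i$ be the permutation which exchanges $k$ and $e(k)$ for each $k\in K\cap L_i$ and fixes everything else. Let $\pi=\pi_1\pi_2$.

The involution $\pi$ sends $K$ into $C$ and fixes $L_i\setminus K$ pointwise, so $\pi(L_i\cup K)\subset L_i\cup C$ for $i=1,2$. By (i), it sends $S$ into $q$.

Moreover $\pi_1$ fixes $L_2\cup(K\cap C)$ pointwise, and $\pi_2$ fixes $L_1\cup(K\cap C)$ pointwise. By (ii), each of them fixes $S\cap q$ pointwise, and hence so does $\pi$.
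\end{proof}

\begin{proof}[Proof of (b)]
Let $j:Z\to X$ be a morphism of $\Setl$. Since $|C|<\lambda$, the image of $j$ contains a point outside $C$, say in $L_1$. Let $\sigma$ exchange this point with another point of $L_1$, so that $\sigma j\neq j$. As $\sigma$ fixes $L_2\cup C$ pointwise, it fixes $q$ pointwise by (ii). If $F(j)$ took its values in $q$, we would get $F(\sigma j)=F(j)$, contradicting faithfulness.
\end{proof}

\section{Generalizations}\label{sec:gen}

\begin{npar}
The proof of Lemma~\ref{lem:points} treats one cone or cocone at a time, and we never used that $\Tcal$ is a topos. So Theorem~\ref{th:points} holds, with the same proof, for the category of models of any sketch whose limit cones are $\kappa$-small.
\end{npar}

One can also replace sets by structures which have bases.

\begin{theorem}
Theorems~\ref{th:points} and~\ref{th:models} remain true when $\Setl$ is replaced by either of the following categories $\Acal$:
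\begin{itemize}
\item vector spaces of dimension at least $\lambda$ over a given field, with injective linear maps;
\item algebraically closed fields of a given characteristic and of transcendence degree at least $\lambda$, with field embeddings.
\end{itemize}
\end{theorem}

\begin{proof}
It is enough to prove Proposition~\ref{prop:main} for $\Acal$. In the case of fields, read ``transcendence basis'' for ``basis'', ``transcendence degree'' for ``dimension'' and ``algebraically closed subfield'' for ``subspace''.

Take $V\in\Acal$ with basis $X=L_1\sqcup C\sqcup L_2$ as above. For $Y\subset X$ let $\langle Y\rangle$ be the least subspace containing $Y$. When $|Y|=\lambda$, let $[Y]$ be the image of $F\langle Y\rangle\to F(V)$. Define $q$ as before. Fact (iii) still holds, as $\langle-\rangle$ preserves directed unions. We also have:
\begin{enumerate}
\item[$(*)$] If $B$ is a basis of $V$ over a subspace $W$, every permutation of $B$ extends to an automorphism of $V$ fixing $W$ pointwise.
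\end{enumerate}
For fields, one extends first to $W(B)$ and then to its algebraic closure $V$.

For (a), choose $K$, $\pi_1$ and $\pi_2$ as before. By $(*)$, extend $\pi_1$ to an automorphism $g_1$ fixing $\langle L_2\cup(K\cap C)\rangle$ pointwise, and extend $\pi_2$ to $g_2$ symmetrically. Both fix $S\cap q$ pointwise. The product $g_1g_2$ extends $\pi$, so it sends $\langle L_i\cup K\rangle$ into $\langle L_i\cup C\rangle$ for $i=1,2$, and hence sends $S$ into $q$.

For (b), the image of a morphism $j:Z\to V$ has dimension greater than $\kappa$, so it contains some $v\notin\langle C\rangle$. Since $X$ is independent, $\langle C\rangle=\langle L_1\cup C\rangle\cap\langle L_2\cup C\rangle$, and we may assume that $v\notin W=\langle L_2\cup C\rangle$. Extend $v$ to a basis of $V$ over $W$. This basis is infinite, so by $(*)$ some automorphism $\sigma$ moves $v$ and fixes $W$ pointwise. Then $\sigma j\neq j$ and $\sigma$ fixes $q$ pointwise. By faithfulness, $F(j)$ cannot take its values in $q$.
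\end{proof}

\end{document}
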